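# Stretched-exponential energy gaps in the critical window of the quantum Hopfield model

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum annealing of the Hopfield model with a small number $p$ of binary patterns has been predicted to be efficient, with a minimum gap of order $N^{-1/3}$ for $N$ spins. We prove that, for typical patterns and large $p$, the gap is far smaller. The ground state passes through an avoided crossing within a distance $3\sqrt{p/N}$ of the critical field. The minimum gap in this window, in the sector that annealing explores, is $\exp[-\Theta(N^{1/4}p^{3/4})]$. The result holds uniformly from a large fixed number of patterns up to a small extensive load. For every fixed $p\ge3$, a gap below $\exp(-cN^{1/4})$ occurs with positive probability. The lower bound comes from a single dynamical path of the order parameter and is valid for every positive semidefinite coupling matrix of rank $p$. The upper bound comes from an operator inequality, which also determines the leading correction to the static approximation near the critical point.

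## I. Introduction

The time needed for quantum annealing is governed by the smallest energy gap along the annealing path. For mean-field models built from one collective spin, the gap closes as $N^{-1/3}$ at a continuous transition [1] and exponentially at a first-order one [2,3]. Their low-energy spectrum has also been studied rigorously [4]. Much less is known in the presence of disorder. A standard test case is the Hopfield model in a transverse field $\Gamma>0$,

$$
H(\Gamma)=-\frac12\sum_{i,j=1}^NJ_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_{i=1}^N\sigma_i^x,\qquad J_{ij}=\frac1N\,\xi_i\cdot\xi_j . \tag{1}
$$

The components $\xi_i^\mu$ of the vectors $\xi_i\in\mathbb R^p$ are independent random signs. We write $\alpha=p/N$ and $\lambda=\|J\|$.

Nishimori and Nonomura [5] obtained the phase diagram within the static and replica-symmetric approximations. At extensive load it has a spin-glass and a retrieval phase, like the classical model [6]. The free energy at vanishing load was derived rigorously by Shcherbina and Tirozzi [7].

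Koh [8] went beyond the static approximation by including Gaussian fluctuations of the path. For fixed $p$, this gave a correction to the ground-state energy and the gap $2\sqrt{\Gamma(\Gamma-\lambda)}$ for $\Gamma>\lambda$. The method does not give the excitation gap below $\lambda$. The same work found, numerically, discontinuous "anomalous" transitions of the static solution near $\Gamma=1$, but did not determine the gap at these transitions.

Two other studies concluded that binary patterns produce only polynomially small gaps. Knysh [9] found stretched-exponential bottlenecks for Gaussian patterns, but argued that for a fixed number of binary patterns there is no bottleneck beyond the critical point. Xie and Kamenev [10] analyzed the critical region for $p<\log_2N$. They obtained gaps of order $N^{-1/3}$ and an annealing time of order $N$.

In this paper we show that these conclusions fail, and we determine the order of the true exponent. Let $\Delta$ be the gap of $H$ on the full Hilbert space. It can be small for reasons irrelevant to annealing, such as the splitting of a parity doublet. We therefore introduce the smallest subspace $\mathcal K$ that contains the $x$-polarized state and is invariant under every $H(\Gamma)$. Annealing never leaves $\mathcal K$. The ground state lies in $\mathcal K$, since it is reached by imaginary-time evolution from the polarized state. The *annealing gap* $\Delta_{\rm a}\ge\Delta$ is the gap of $H$ restricted to $\mathcal K$. The gap in the even-parity sector lies between the two. Set

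$$
S=N^{1/4}p^{3/4}=N\alpha^{3/4}.
$$

**Theorem 1.** *There are absolute constants $\alpha_0,c,C>0$ such that, with probability tending to one as $p\to\infty$, uniformly in $N\ge p/\alpha_0$:*

*(i) $\Delta_{\rm a}(\Gamma)\le e^{-cS}$ for some $\Gamma\in[1-3\sqrt\alpha,\,1]$;*

*(ii) $\Delta_{\rm a}(\Gamma)\ge\Delta(\Gamma)\ge e^{-CS}$ for all $\Gamma\ge1-3\sqrt\alpha$.*

For a large fixed $p$, the minimum gap in this range is thus $\exp[-\Theta(N^{1/4})]$ with probability close to one. At small extensive load it is $\exp[-\Theta(\alpha^{3/4}N)]$. The bottleneck already occurs with three patterns, and in the case $p=5$ studied in Ref. [8].

**Theorem 2.** *For every fixed $p\ge3$ there are $K_p,c_p>0$ such that*

$$
\liminf_{N\to\infty}\ \mathbb P\Big(\min_{|\Gamma-1|\le K_p/\sqrt N}\Delta_{\rm a}(\Gamma)\le e^{-c_pN^{1/4}}\Big)>0 .
$$

The lower bound in Theorem 1 is a special case of a deterministic result.

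**Theorem 3.** *Let $J$ in Eq. (1) be any positive semidefinite matrix of rank at most $p$, where $1\le p\le N$. If $\sqrt{p/N}\le\varepsilon\le1$ and $\|J\|\le(1+\varepsilon)\Gamma$, then*

$$
\Delta\ge\Gamma\exp(-CN\varepsilon^{3/2}),
$$

*with an absolute constant $C$.*

The exponent $S$ has a simple origin. Close to the critical point, the overlap vector moves with a mass of order $N$ in a quartic potential. The quadratic term favors the top eigenvector of the pattern-overlap matrix, whereas the quartic term favors a single pattern. The competing minima are a distance $\alpha^{1/4}$ apart, and the barrier between them has height of order $p$. The usual tunneling estimate then gives an action $\sqrt{Np}\,\alpha^{1/4}=S$. A proof must control the zero-point energy, which is as large as the barrier.

The paper is organized as follows. Section II bounds the corrections to the static approximation. Section III proves Theorem 3. Section IV shows that a barrier in the static energy forces a small annealing gap. Section V finds such barriers in the Hopfield model and proves Theorems 1 and 2. Section VI concludes.

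## II. Corrections to the static approximation

We regard states as functions of $\sigma\in\{\pm1\}^N$. The configuration $\sigma$ with spin $i$ flipped is $\sigma^i$, and $\nabla_iF=F(\sigma^i)-F(\sigma)$. The symbol $\succeq$ denotes an entrywise inequality between vectors or matrices, and $|\cdot|$ is the Euclidean norm. The constants $C$ may change from line to line.

The normalized ground state $\psi$ is unique and positive, with energy $E_0$. For any real function $F$, the eigenvalue equation gives

$$
\langle F\psi,(H-E_0)F\psi\rangle=\frac\Gamma2\sum_{\sigma,i}\psi(\sigma)\psi(\sigma^i)(\nabla_iF)^2 . \tag{2}
$$

### A. Static energy and a lower bound on $H$

In this subsection the $\xi_i$ are arbitrary vectors in $\mathbb R^p$. Define

$$
m=\frac1N\sum_i\xi_i\sigma_i^z,\qquad \Omega=\frac1N\sum_i\xi_i\xi_i^{T}.
$$

Then $\|\Omega\|=\lambda$ and $|m|^2\le\lambda$. For $y\in\mathbb R^p$, put $h_i=\xi_i\cdot y$ and $e_i=\sqrt{\Gamma^2+h_i^2}$. The static Hamiltonian is

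$$
H_y=H+\frac N2|m-y|^2=\frac N2|y|^2-\sum_i(h_i\sigma_i^z+\Gamma\sigma_i^x). \tag{3}
$$

It has a positive product ground state $\Theta_y$ with energy $Nf(y)$, where

$$
f(y)=\frac12|y|^2-\frac1N\sum_ie_i .
$$

Let $f_*=\min f$. Then $f_*\le f(0)=-\Gamma$, and Eq. (3) gives $E_0\le Nf_*$.

By concavity of the square root, $f(y)\ge\frac12|y|^2-\sqrt{\Gamma^2+\lambda|y|^2}$. Minimizing the right side, and solving the corresponding quadratic inequality, we obtain

$$
f_*\ge-\Gamma-\frac{(\lambda-\Gamma)_+^2}{2\lambda}, \tag{4}
$$

$$
f(y)\le-\Gamma+\theta\ \Longrightarrow\ |y|^2\le4(\lambda-\Gamma)_++2\sqrt{2\lambda\theta}+2\theta\qquad(\theta\ge0). \tag{5}
$$

To bound $H$ from below we use a continuous form of the IMS localization formula [11], with the windows

$$
w_y(\sigma)=(N/2\pi)^{p/4}\,e^{-N|y-m(\sigma)|^2/4}.
$$

As a function of $y$, $w_y^2$ is a Gaussian probability density with mean $m$ and $\mathbb E|y-m|^2=\alpha$.

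**Lemma 1.** *As operators,*

$$
H\ge\int w_yH_yw_y\,dy-\frac{p+\Gamma\operatorname{tr}J}2\ \ge\ W:=N\int w_y^2f(y)\,dy-\frac{p+\Gamma\operatorname{tr}J}2 . \tag{6}
$$

*Proof.* A Gaussian integral gives $\int w_y(\sigma)w_y(\sigma^i)\,dy=e^{-J_{ii}/2}$. Hence

$$
\int w_yH_yw_y\,dy=H+\frac p2+\Gamma\sum_i(1-e^{-J_{ii}/2})\sigma_i^x .
$$

The last term is at most $\Gamma\operatorname{tr}J/2$. The second inequality follows from $H_y\ge Nf(y)$. ∎

### B. Zero-point energy near the critical point

For binary patterns $\operatorname{tr}J=p$ and $\lambda\ge1$. Near $\Gamma=1$, the constant in Eq. (6) is then asymptotically exact.

**Proposition 1.** *For every $\eta>0$ there is $\delta>0$ with the following property. For any binary patterns with $\alpha,\ \lambda-1,\ |\Gamma-1|\le\delta$,*

$$
Nf_*-\frac{1+\Gamma}2\,p\ \le\ E_0\ \le\ Nf_*-(1-\eta)p . \tag{7}
$$

The value $-p$ agrees with the critical limit of the Gaussian correction in Ref. [8]. Here it is established on both sides of the transition and for growing $p$.

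*Proof.* The lower bound follows from Eq. (6). For the upper bound, consider any sequence of systems with $\alpha\to0$, $\lambda\to1$ and $\Gamma\to1$. Let $y$ minimize $f$. By Eq. (5), $|y|\to0$.

Put $c_i=\Gamma/e_i$ and $s_i=h_i/e_i$, and rotate the spins:

$$
\tilde\sigma_i^x=c_i\sigma_i^x+s_i\sigma_i^z,\qquad\tilde\sigma_i^z=c_i\sigma_i^z-s_i\sigma_i^x .
$$

Then $\sqrt N(m-y)=M+M'$, where $M=N^{-1/2}\sum_ic_i\xi_i\tilde\sigma_i^z$ and $M'$ involves only the $\tilde\sigma_i^x$. In a state that is even under $\prod_i\tilde\sigma_i^x$, the cross terms between $M$ and $M'$ vanish. For such a state, Eq. (3) gives

$$
\langle H\rangle\le Nf_*+\sum_ie_i\langle1-\tilde\sigma_i^x\rangle-\tfrac12\langle|M|^2\rangle .
$$

Choose the state with amplitudes proportional to $e^{\beta|M|^2/4}$ in the $\tilde\sigma^z$ basis, where $0<\beta<1$. Write $Q=\langle|M|^2\rangle/p$.

The quantity $k_i=N^{-1/2}\xi_i\cdot M-\alpha c_i\tilde\sigma_i^z$ does not depend on spin $i$. Summing over that spin gives

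$$
\langle1-\tilde\sigma_i^x\rangle=\langle1-\operatorname{sech}(\beta c_ik_i)\rangle\le\tfrac12\beta^2c_i^2\langle k_i^2\rangle .
$$

We have $e_ic_i^2\le\Gamma$ and, by the triangle inequality, $\sum_i\langle k_i^2\rangle\le p(\sqrt{\lambda Q}+\sqrt\alpha)^2$. Therefore

$$
\frac{E_0-Nf_*}p\le\frac12\Big[\Gamma\beta^2(\sqrt{\lambda Q}+\sqrt\alpha)^2-Q\Big]. \tag{8}
$$

It remains to find $Q$. Let $\mathcal F(\beta)$ be the logarithm of the uniform average of $e^{\beta|M|^2/2}$, so that $Q=2\mathcal F'(\beta)/p$. With a standard Gaussian vector $\gamma\in\mathbb R^p$,

$$
e^{\mathcal F(\beta)}=\mathbb E\prod_i\cosh\big(\sqrt{\beta/N}\,c_i\,\xi_i\cdot\gamma\big).
$$

Let $\Omega'=N^{-1}\sum_ic_i^2\xi_i\xi_i^T\le\Omega$. Use $x^2/2-x^4/12\le\log\cosh x\le x^2/2$, and apply Jensen's inequality to the Gaussian measure with covariance $(1-\beta\Omega')^{-1}$. For $\beta\lambda<1$ this yields

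$$
-\frac{p\alpha}{4(1-\beta\lambda)^2}\le\mathcal F(\beta)+\frac12\log\det(1-\beta\Omega')\le0 .
$$

The eigenvalues of $\Omega'$ lie in $[0,\lambda]$, and their mean is $N^{-1}\sum_ic_i^2\ge1-\lambda|y|^2/\Gamma^2\to1$. Thus $\mathcal F(\beta)/p\to-\frac12\log(1-\beta)$ for every $\beta\in(0,1)$. Since $\mathcal F$ is convex, the derivatives converge as well, and $Q\to1/(1-\beta)$.

The right side of Eq. (8) therefore tends to $-(1+\beta)/2$. Letting $\beta\uparrow1$ completes the proof. ∎

## III. Lower bound on the gap from a dynamical path

We now prove Theorem 3. By scaling we may take $\Gamma=1$. Any $J$ as in the theorem can be written as $\xi_i\cdot\xi_j/N$ with $\xi_i\in\mathbb R^p$. Put

$$
\Lambda=N\varepsilon^{3/2}\ge S\ge1,\qquad T=\varepsilon^{-1/2},\qquad P=e^{-3T(H-E_0)} .
$$

Since $\operatorname{tr}J\le2p$ and $p\le N\varepsilon^2$, Eqs. (4) and (6) give $E_0\ge-N-2N\varepsilon^2$.

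Let $\Theta_0$ be the $x$-polarized state. The main step is the following claim: if $u\succeq0$ is a unit vector with $\langle u,Hu\rangle\le E_0+1$, then

$$
Pu\succeq e^{-C\Lambda}\,\Theta_0 . \tag{9}
$$

### A. Overlap with a product state

Define the probability density $\rho(y)=\|w_yu\|^2$ and the unit vector $u_y=w_yu/\|w_yu\|$. Set

$$
\mathcal E(y)=\langle u_y,H_yu_y\rangle-Nf_*\ge0,\qquad q(y)=(2\pi/N)^{p/2}\rho(y)\le1 .
$$

Lemma 1 and $E_0\le Nf_*$ give $\int\rho\,\mathcal E\,dy\le1+3p/2\le5p/2$.

The second moment of $\rho$ is at most $\lambda+\alpha\le3$. A Gaussian maximizes the entropy at fixed second moment, so

$$
-\int\rho\log q\,dy\le\frac p2\log\frac{3e}\alpha\le Cp\,\alpha^{-1/4}\le C\Lambda .
$$

By Markov's inequality, there is a $y$ with both $\mathcal E(y)\le8p$ and $q(y)\ge e^{-C\Lambda}$. We fix this $y$.

Since $w_y\le(N/2\pi)^{p/4}$, we have $u\succeq\sqrt{q(y)}\,u_y$. Equation (A1) of Appendix A now gives

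$$
\langle\Theta_y,u\rangle\ge\sqrt{q(y)}\,e^{-\mathcal E(y)/2}\ge e^{-C\Lambda}. \tag{10}
$$

Moreover, $f(y)\le f_*+8\alpha\le-1+8\varepsilon^2$, so $|y|^2\le32\varepsilon$ by Eq. (5). The function $f(ry)$ is convex in $r^2$. Consequently

$$
Nf(ry)-E_0\le10N\varepsilon^2\qquad(0\le r\le1). \tag{11}
$$

### B. Transport to the origin

The difference $H_y-H$ is diagonal and nonnegative. The Trotter formula therefore gives $e^{-sH}\succeq e^{-sH_y}\succeq0$. The same holds for the time-ordered exponential along any path $y(s)$.

Choose the path that stays at $y$ for a time $T$, moves linearly to the origin in a time $T$, and stays there for a time $T$. If $K$ is the time-ordered exponential for the middle part, then

$$
e^{-3TH}\succeq e^{-TH_0}\,K\,e^{-TH_y},
$$

where $H_0$ is $H_y$ at $y=0$.

Apply Eq. (A2) to the outer factors and Eq. (A3) to $K$. Using Eq. (11) and $\sum_ih_i^2\le\lambda N|y|^2\le64N\varepsilon$, we find

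$$
Pu\succeq(1-e^{-2T})^{2N}\,e^{-30\Lambda-16\Lambda}\,\langle\Theta_y,u\rangle\,\Theta_0 .
$$

For $T\ge1$ we have $-\log(1-e^{-2T})\le CT^{-3}=C\varepsilon^{3/2}$. Together with Eq. (10), this proves Eq. (9).

### C. The gap

We may assume $\Delta\le1$. Write a real normalized first excited state as $\psi_1=u_+-u_-$, with $u_\pm\succeq0$ of disjoint supports. Both parts are nonzero because $\psi_1\perp\psi$, and we may assume $\|u_+\|^2\ge1/2$.

The off-diagonal entries of $H$ are nonpositive, so

$$
\langle u_\pm,Hu_\pm\rangle=(E_0+\Delta)\|u_\pm\|^2+\langle u_+,Hu_-\rangle\le(E_0+1)\|u_\pm\|^2 .
$$

Thus Eq. (9) applies to $u_\pm/\|u_\pm\|$ and to $\psi=P\psi$. It gives

$$
\|u_-\|\ge\langle\psi,u_-\rangle=\langle\psi,u_+\rangle=\langle P\psi,Pu_+\rangle\ge e^{-2C\Lambda}\|u_+\| .
$$

Finally,

$$
6T\Delta\ge1-e^{-6T\Delta}\ge\|P(u_++u_-)\|^2-\|P\psi_1\|^2=4\langle Pu_+,Pu_-\rangle\ge2e^{-4C\Lambda}.
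$$

Since $T\le\Lambda$, Theorem 3 follows. ∎

## IV. Upper bound on the gap from a static barrier

Fix $b\in(0,1]$. We call a point $y$ *high* at a given $\Gamma$ if $f(y)\ge f_*+b\alpha$.

**Proposition 2.** *Given $K,b,d>0$, there are $\alpha_0,c>0$ with the following property. Take any binary patterns with $\alpha\le\alpha_0$ and $\lambda\le1+K\sqrt\alpha$, and a closed interval $I\subset[1-K\sqrt\alpha,1+K\sqrt\alpha]$. Let $D=n_1-n_2$, where $n_1,n_2$ are seminorms on $\mathbb R^p$ bounded by the Euclidean norm. Suppose that:*

*(a) for every $\Gamma\in I$, all $y$ with $|D(y)|\le d\alpha^{1/4}$ are high;*

*(b) at one endpoint of $I$, all $y$ with $D(y)\ge0$ are high;*

*(c) at the other endpoint, all $y$ with $D(y)\le0$ are high.*

*Then $\Delta_{\rm a}(\Gamma)\le e^{-cS}$ for some $\Gamma\in I$.*

Throughout the proof, $\alpha_0$ is small enough that $\lambda,\Gamma\le2$ and $|I|\le1$. Note that $S\ge N^{1/4}\ge\alpha_0^{-1/4}$ is large.

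### A. A slowly varying coordinate

When $p$ is large, one spin flip can change $D(m)$ too much for an exponential weight to be useful. We first replace it by a function that varies slowly.

Write a seminorm $n\le|\cdot|$ as $n(y)=\max_{u\in B}u\cdot y$, with $B$ a subset of the unit ball. Take a $\sqrt\alpha$-net $\mathcal N\subset B$ with at most $(3/\sqrt\alpha)^p$ points. Let $\theta_i(u)$ be $\sqrt\alpha\,\xi_i\cdot u$, truncated to $[-1,1]$, and define

$$
L(\sigma)=\log\sum_{u\in\mathcal N}\exp\Big(\sum_i\theta_i(u)\sigma_i\Big).
$$

The truncation changes each exponent by at most $\sum_i\alpha(\xi_i\cdot u)^2\le2p$. Replacing $B$ by the net changes the maximal exponent by at most $N\alpha|m|\le2p$. Hence

$$
\big|L-N\sqrt\alpha\,n(m)\big|\le p\big[4+\log(3/\sqrt\alpha)\big].
$$

Next, $e^{\nabla_iL}$ is the average of $e^{-2\theta_i\sigma_i}$ over a probability distribution on $\mathcal N$. This distribution depends on $\sigma$ but not on $i$. Denoting its average by a bar, we have $|\nabla_iL|\le2$ and $|\nabla_iL|\le7\,\overline{|\theta_i|}$. It follows that $\sum_i(\nabla_iL)^2\le49\sum_i\overline{\theta_i^2}\le98p$.

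Let $L_1,L_2$ be the functions built from $n_1,n_2$. Put $\Phi=L_1-L_2$ and $\ell=dS/4$. Since $p=\alpha^{1/4}S$, for small $\alpha_0$ we have

$$
\big|\Phi-S\alpha^{-1/4}D(m)\big|\le\ell,\qquad|\nabla_i\Phi|\le4,\qquad\sum_i(\nabla_i\Phi)^2\le400p . \tag{12}
$$

### B. Decay under the barrier

Suppose $|\Phi(\sigma)|\le2\ell$. Then $|D(m)|\le\frac34d\alpha^{1/4}$. The function $D$ is 2-Lipschitz. By Markov's inequality and (a), a point $y$ drawn from $w_y(\sigma)^2$ is high with probability at least $1-64\sqrt\alpha/d^2$. Equations (6) and (7), with $\eta=b/4$ and $\alpha_0$ small, then give

$$
W(\sigma)-E_0\ge bp/2 . \tag{13}
$$

At the endpoint in (b), the same argument gives Eq. (13) on the whole set $\{\Phi\ge-2\ell\}$. At the endpoint in (c), it gives Eq. (13) on $\{\Phi\le2\ell\}$.

We now use Agmon's method [12]. Let $\nu=\sqrt b/80$ and $\varphi=\nu g(\Phi)$. Here $g\ge0$ is any 1-Lipschitz function such that Eq. (13) holds wherever $\varphi\ne0$. Then $|\nabla_i\varphi|\le1$, so

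$$
(\nabla_ie^\varphi)^2\le2e^{\varphi(\sigma)+\varphi(\sigma^i)}(\nabla_i\varphi)^2 .
$$

Apply Eq. (2) with $F=e^\varphi-1$. Bound its left side using $H\ge W$. Bound its right side using $2xx'\le x^2+x'^2$ and Eq. (12). The result is

$$
\frac{bp}2\big(\|e^\varphi\psi\|-1\big)^2\le800\nu^2p\,\|e^\varphi\psi\|^2=\frac{bp}8\|e^\varphi\psi\|^2 ,
$$

and therefore

$$
\|e^\varphi\psi\|\le2 . \tag{14}
$$

From now on, let $F$ be $\Phi/\ell$, truncated to $[-1,1]$.

At the endpoint in (b), take $g=(\Phi+2\ell)_+$. Equation (14) shows that $\{\Phi>-\ell\}$ has ground-state probability at most $4e^{-2\nu\ell}$. Hence $\langle\psi,F\psi\rangle\le-1/2$ there. In the same way, $\langle\psi,F\psi\rangle\ge1/2$ at the other endpoint.

For a general $\Gamma\in I$, take $g=(2\ell-|\Phi|)_+$. If $\nabla_iF\ne0$, then $|\Phi|\le\ell+4$ at both $\sigma$ and $\sigma^i$, so $\varphi\ge\nu(\ell-4)$ at both. Equations (2), (12) and (14) give

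$$
\mathcal D:=\langle F\psi,(H-E_0)F\psi\rangle\le\frac{1600\,p}{\ell^2}\,e^{-2\nu(\ell-4)} . \tag{15}
$$

### C. The annealing gap

Let $X=\sum_i\sigma_i^x$. This operator preserves $\mathcal K$. First-order perturbation theory gives

$$
\partial_\Gamma\psi=(H-E_0)^{-1}(X-\langle X\rangle)\psi ,
$$

where the inverse acts on the part of $\mathcal K$ orthogonal to $\psi$. By the Cauchy–Schwarz inequality,

$$
\big|\partial_\Gamma\langle\psi,F\psi\rangle\big|\le2\sqrt{\mathcal D}\,\big\|(H-E_0)^{-3/2}(X-\langle X\rangle)\psi\big\|\le2N\sqrt{\mathcal D}\,\Delta_{\rm a}^{-3/2}.
$$

The expectation of $F$ changes by at least 1 across $I$, and $|I|\le1$. At some $\Gamma\in I$ we therefore have $\Delta_{\rm a}^{3/2}\le2N\sqrt{\mathcal D}$. Since $p\le N\le S^4$, Eq. (15) proves Proposition 2. ∎

## V. Applications to the Hopfield model

### A. Static energy in the critical window

Introduce the scaled variables

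$$
\Gamma=1-t\sqrt\alpha,\qquad\Omega=1+\sqrt\alpha\,G,\qquad y=\alpha^{1/4}x,\qquad x=ru,\quad|u|=1 .
$$

The matrix $G$ has zero diagonal. The identity $e_i=\Gamma+[h_i^2-(e_i-\Gamma)^2]/2\Gamma$ gives the exact expression

$$
U_t(x):=\frac{\Gamma[f(y)+\Gamma]}\alpha=-\frac12\,x\cdot(t+G)x+\frac1{2N}\sum_i\frac{(\xi_i\cdot x)^4}{(e_i+\Gamma)^2}. \tag{16}
$$

Each term of the last sum increases with $|\xi_i\cdot x|$. Define

$$
\kappa_N(u)=\frac1N\sum_i(\xi_i\cdot u)^4,\qquad\kappa(u)=\mathbb E\,\kappa_N(u)=3-2v^2,\qquad v=\Big(\sum_\mu u_\mu^4\Big)^{1/2}.
$$

The quartic term in Eq. (16) is at most $r^4\kappa_N(u)/8\Gamma^2$. We will repeatedly use

$$
\min_r\Big(-\frac{ar^2}2+\frac{\kappa r^4}8\Big)=-\frac{a_+^2}{2\kappa}.
$$

A random quartic potential of this kind is known from the classical model at its critical temperature [13], and a quantum version appears in Ref. [10]. In the latter, the quadratic and quartic terms are taken to have the same principal axes. For random patterns they do not, and this mismatch produces the barrier.

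### B. Many patterns

The following properties of random patterns are proved in Appendix B.

**Lemma 2.** *For every $\eta>0$ there are $R,\alpha_0>0$ such that, with probability tending to one as $p\to\infty$, uniformly in $N\ge p/\alpha_0$:*

1. *$\lambda\le1+3\sqrt\alpha$;*
2. *$u\cdot Gu\le(3-2v)/\sqrt2+\eta$ for all unit vectors $u$;*
3. *$N^{-1}\sum_i\min(|\xi_i\cdot u|,R)^4\ge3-2v^2-\eta$ for all unit vectors $u$;*
4. *there is a unit vector $u_*$ with $u_*\cdot Gu_*\ge2-\eta$ and $\kappa_N(u_*)\le3+\eta$.*

*Proof of Theorem 1.* If $\Gamma\ge1-3\sqrt\alpha$ and $\alpha$ is small, property 1 gives $\lambda\le(1+7\sqrt\alpha)\Gamma$. Part (ii) follows from Theorem 3 with $\varepsilon=7\sqrt\alpha$.

For part (i), let $0\le t\le3$. Below, $o(1)$ denotes an error that can be made uniformly small by choosing first $\eta$ and then $\alpha_0$ small.

We first evaluate Eq. (16) along $u_*$ and along a coordinate axis, where $u\cdot Gu=0$ and $\kappa_N=1$. This gives

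$$
\min U_t\le-\max\Big\{\frac{(t+2)^2}6,\ \frac{t^2}2\Big\}+o(1). \tag{17}
$$

By Eq. (5) with $\theta=\alpha$, all points with $r^2>30$ are high. For $r^2\le30$, replace $|\xi_i\cdot u|$ by $\min(|\xi_i\cdot u|,R)$ in the last sum of Eq. (16). This can only decrease the sum, and it makes each denominator $4+o(1)$. Properties 2 and 3 then give

$$
U_t(x)\ge-A_t(v)-o(1),\qquad A_t(v)=\frac{\big[t+(3-2v)/\sqrt2\big]^2}{2(3-2v^2)} . \tag{18}
$$

On $[0,1]$, the function $\sqrt{A_t}$ is a positive affine function divided by a positive concave one. On any subinterval it is therefore largest at an endpoint.

We compare Eqs. (17) and (18) in three cases.

- For $v=1/2$ and $0\le t\le3$,

$$
\frac{(t+2)^2}6-A_t(1/2)=\frac{8+(20-12\sqrt2)t-t^2}{30}\ge\frac4{15}.
$$

- For $t=0$ and $v\ge1/2$, we have $A_0(v)\le\max\{2/5,\,1/4\}=2/3-4/15$.

- For $t=3$ and $v\le1/2$, we have $A_3(v)\le\max\{(3+3/\sqrt2)^2/6,\ (3+\sqrt2)^2/5\}<9/2-1/8$.

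Now take $b=1/10$ and

$$
D(y)=\Big(\sum_\mu y_\mu^4\Big)^{1/4}-\frac{|y|}{\sqrt2},\qquad\text{so that}\qquad D(x)=r\big(\sqrt v-1/\sqrt2\big).
$$

The second and third cases give conditions (b) and (c) of Proposition 2 on $I=[1-3\sqrt\alpha,1]$.

For condition (a), suppose $|D(x)|\le d$. If $r\le\sqrt d$, then $U_t(x)\ge-Cd$, which is well above the bound (17). Otherwise $|\sqrt v-1/\sqrt2|\le\sqrt d$, and the first case applies by continuity. Thus (a) holds with a small absolute constant $d$, and Proposition 2 proves part (i). ∎

### C. A fixed number of patterns

*Proof of Theorem 2.* Let $G_0$ have zeros on the diagonal and ones elsewhere. At fixed $p$, the entries $G_{\mu\nu}$ with $\mu<\nu$ converge in law to independent Gaussians of variance $1/p$. Also, $\kappa_N\to\kappa$ uniformly on the unit sphere, in probability. For any $\eta>0$, the event

$$
\|G-G_0\|<\eta,\qquad\sup_{|u|=1}|\kappa_N(u)-\kappa(u)|<\eta
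$$

therefore has probability bounded away from zero as $N\to\infty$.

On this event, for bounded $t$ and $x$, Eq. (16) equals

$$
V_t(x)=-\tfrac12\,x\cdot(t+G_0)x+\tfrac18r^4\kappa(u)
$$

up to an error $O(\eta)+O(N^{-1/2})$. Points outside a fixed ball in $x$ are high by Eq. (5). It thus suffices to verify (a)–(c) for $V_t$ with strict inequalities.

Let $u_0=(1,\dots,1)/\sqrt p$. Up to an overall sign, write $u=\sqrt{1-\zeta^2}\,u_0+\zeta w$, where $\zeta\ge0$ and $w\perp u_0$ is a unit vector. With $\tau=t+p-1$,

$$
\min_rV_t(ru)=-B_\tau(u),\qquad B_\tau(u)=\frac{(\tau-p\zeta^2)_+^2}{2\kappa(u)} .
$$

Put $\kappa_0=\kappa(u_0)=3-2/p$. We have

$$
\sum_\mu u_\mu^4=\frac{1+4\zeta^2}p+\frac{4\zeta^3}{\sqrt p}\sum_\mu w_\mu^3+O(\zeta^4).
$$

For fixed $\tau>0$, it follows that

$$
\log\frac{B_\tau(u)}{B_\tau(u_0)}=\Big(\frac8{p\kappa_0}-\frac{2p}\tau\Big)\zeta^2+\frac{8\zeta^3}{\sqrt p\,\kappa_0}\sum_\mu w_\mu^3+O(\zeta^4). \tag{19}
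$$

The quadratic coefficient is negative for $\tau<\tau_{\rm s}=p^2\kappa_0/4$ and vanishes at $\tau_{\rm s}$. For $p\ge3$, the choice $w\propto(p-1,-1,\dots,-1)$ makes the cubic term positive. So there is a $u_1$ with $B_\tau(u_1)>B_\tau(u_0)$ at $\tau=\tau_{\rm s}$. By continuity, the same holds at some $\tau_1\in(0,\tau_{\rm s})$.

By Eq. (19), we can choose $\zeta_0\in(0,1)$ with $\tau_2:=p\zeta_0^2<\tau_1$ such that $B_{\tau_1}(u)<B_{\tau_1}(u_0)$ whenever $0<\zeta\le\zeta_0$. The ratio $B_\tau(u)/B_\tau(u_0)$ is nondecreasing in $\tau$, so this inequality holds for all $\tau\in[\tau_2,\tau_1]$.

Take $D(y)=|y_\perp|-\zeta_0|y|$, where $y_\perp$ is the component orthogonal to $u_0$. Then:

- on $\{D=0\}$ we have $V_t>-B_\tau(u_0)\ge\min V_t$ for all $\tau\in[\tau_2,\tau_1]$;
- at $\tau_2$, on $\{D\ge0\}$, we have $V_t\ge0>\min V_t$;
- at $\tau_1$, on $\{D\le0\}$, we have $V_t\ge-B_{\tau_1}(u_0)>\min V_t$.

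Compactness provides $b,d>0$, depending only on $p$, for which (a)–(c) hold once $\eta$ is small and $N$ is large. Proposition 2 completes the proof. ∎

## VI. Discussions and conclusion

We have determined the order of the exponent of the minimum annealing gap in the critical window of the Hopfield model. The result covers the range from a large fixed number of patterns to a small extensive load. By Theorem 3, no positive semidefinite coupling of the same rank and norm has an exponent of larger order in this window.

The discontinuous transitions near $\Gamma=1$ noticed in Ref. [8] are therefore not merely a feature of small systems. Such transitions survive as $N\to\infty$, become typical as $p$ grows, and exclude the polynomial minimum gap predicted in Refs. [9,10]. At fixed $p$ they occur in a window of width $N^{-1/2}$. They are invisible if one sends $N\to\infty$ at fixed $\Gamma$, and they do not conflict with gaps of order one at fixed $\Gamma<1$.

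The constants $c$ and $C$ in Theorem 1 do not coincide, and we have not computed the probability in Theorem 2. The upper bounds apply to the minimum gap along the entire annealing path. The matching lower bound is proved only from large fields down through the critical window, and further crossings at smaller fields could make the overall minimum smaller still. The effect of the bottleneck on deliberately non-adiabatic schedules also remains open.

## Appendix A: Estimates for independent spins

Throughout this appendix $\Gamma=1$. For one spin, write $A=\sigma^x+h\sigma^z$ and $e=\sqrt{1+h^2}$. Let $\chi$ be the positive unit eigenvector of $A$, with eigenvalue $e$.

**Overlap.** For a unit vector $u\succeq0$,

$$
-2\log\langle\Theta_y,u\rangle\le\sum_\sigma u^2\log\frac{u^2}{\Theta_y^2}\le\langle u,[H_y-Nf(y)]u\rangle . \tag{A1}
$$

The first inequality is Jensen's. For the second, we use the two-point logarithmic Sobolev inequality [14]. For the measure $(r,1-r)$ it states that

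$$
\operatorname{Ent}(g^2)\le r(1-r)\,\frac{\log r-\log(1-r)}{2r-1}\,(g_+-g_-)^2 ,
$$

where $\operatorname{Ent}(g^2)=\mathbb E\,g^2\log(g^2/\mathbb Eg^2)$. The logarithmic mean is at least the geometric mean, so the right side is at most $\sqrt{r(1-r)}\,(g_+-g_-)^2$. For the measure $\chi^2$, this equals $\langle g\chi,(e-A)g\chi\rangle$ by Eq. (2). Tensorization of entropy [14] gives Eq. (A1).

**Constant field.** The identity $e^{TA}=(e^{Te}-e^{-Te})|\chi\rangle\langle\chi|+e^{-Te}$, with $e\ge1$, gives

$$
e^{-TH_y}\succeq(1-e^{-2T})^Ne^{-TNf(y)}|\Theta_y\rangle\langle\Theta_y| . \tag{A2}
$$

**Moving field.** Let $K$ be the time-ordered exponential of $-H_{y(s)}$ along $y(s)=(1-s/T)y$, for $0\le s\le T$. Then

$$
\langle\Theta_0,K\Theta_y\rangle\ge\exp\Big[-N\int_0^Tf(y(s))\,ds-\frac1{4T}\sum_ih_i^2\Big]. \tag{A3}
$$

As in Ref. [8], we treat the time ordering through the differential equation $\dot\phi=A(s)\phi$ for one spin. Here we bound its solution instead of expanding it.

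Let $\vartheta=\arctan h(s)$, and let $a$ be the angle of the Bloch vector of $\phi$, measured from the $x$ axis. Put $\delta=a-\vartheta$, with $\delta(0)=0$. The equation becomes

$$
\frac d{ds}\log\|\phi\|=e\cos\delta,\qquad\dot\delta=-2e\sin\delta-\dot\vartheta .
$$

The field does not change sign and $\phi$ stays positive, so $a$ and $\vartheta$ remain in the same quadrant. Hence $\cos\delta\ge0$ and $\sin^2\delta\ge1-\cos\delta$. Using $|\dot\vartheta|\le|\dot h|$ and $e\ge1$, we get

$$
\frac d{ds}(1-\cos\delta)\le-e\sin^2\delta+\frac{\dot\vartheta^2}{4e}\le-e(1-\cos\delta)+\frac{\dot h^2}4 .
$$

The final overlap is $\|\phi(T)\|\cos[\delta(T)/2]$, and $\log\cos(\delta/2)\ge-(1-\cos\delta)$. Its logarithm is therefore at least $\int_0^T(e-\dot h^2/4)\,ds$. Summing over the spins proves Eq. (A3).

## Appendix B: Proof of Lemma 2

We use the following facts about $p\times N$ matrices of independent signs. Let $\rho_{\rm sc}$ be the semicircle law on $[-2,2]$.

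- For $N\ge p$, we have $\|G\|\le K_0$ with probability at least $1-2e^{-p}$, where $K_0$ is an absolute constant [15, Theorem 4.6.1].
- If $p\to\infty$ and $\alpha\to0$, the empirical spectral distribution of $G$ tends to $\rho_{\rm sc}$ [16], and its largest eigenvalue tends to 2 [17].
- If $p\to\infty$ and $\alpha\to\alpha_*>0$, the spectrum of $\Omega$ follows the Marchenko–Pastur law, and $\lambda\to(1+\sqrt{\alpha_*})^2$ [18]. The corresponding limit law for $G$ tends to $\rho_{\rm sc}$ as $\alpha_*\to0$.

Fix a small $\eta'>0$ and finitely many continuous functions $g$. Passing to subsequences along which $\alpha$ converges, we see that there is an $\alpha_0$ for which

$$
\|G\|\le K_0,\qquad\lambda_{\max}(G)\le2.05,\qquad\Big|\frac1p\operatorname{tr}g(G)-\int g\,d\rho_{\rm sc}\Big|\le\eta' \tag{B1}
$$

hold with probability tending to one, uniformly in $N\ge p/\alpha_0$. This proves property 1. In what follows, $\eta'$ is chosen small compared with $\eta$, and then $\alpha_0$ is decreased as needed.

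**Property 2.** Let $z=3/\sqrt2$ and $\mathcal G=(z-G)^{-1}$. Since $\int(z-x)^{-1}d\rho_{\rm sc}=1/\sqrt2$, Eq. (B1) gives $p^{-1}\operatorname{tr}\mathcal G=1/\sqrt2+O(\eta')$.

Fix $\mu$, and let a hat denote the deletion of pattern $\mu$. Write $\hat\Xi$ for the remaining $(p-1)\times N$ pattern matrix. The $\mu$th column of $G$, without its diagonal entry, is $k=\hat\Xi\xi^\mu/\sqrt{Np}$. The Schur complement formula gives

$$
\mathcal G_{\mu\mu}^{-1}=z-k\cdot\hat{\mathcal G}k,\qquad\mathcal G_{\nu\mu}=\mathcal G_{\mu\mu}(\hat{\mathcal G}k)_\nu\quad(\nu\ne\mu).
$$

Condition on the other patterns, and assume $\lambda_{\max}(\hat G)\le2.05$ and $\|\hat G\|\le K_0$. By interlacing, both bounds follow from Eq. (B1).

Then $k\cdot\hat{\mathcal G}k$ is a quadratic form in the independent signs $\xi_i^\mu$. Its matrix has rank less than $p$ and norm $O(1/p)$. Its mean is

$$
p^{-1}\operatorname{tr}(\hat{\mathcal G}\hat\Omega)=p^{-1}\operatorname{tr}\mathcal G+O(\sqrt\alpha+1/p).
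$$

By the Hanson–Wright inequality [15, Theorem 6.2.1], it deviates from its mean by more than $\eta'$ with probability at most $2e^{-c\eta'^2p}$.

Each $(\hat{\mathcal G}k)_\nu$ is a linear form in the same signs, with variance $O(1/p)$. Hoeffding's inequality gives the same tail bound for it. Since $z-1/\sqrt2=\sqrt2$, a union bound yields

$$
\max_{\mu,\nu}\big|\mathcal G_{\mu\nu}-\delta_{\mu\nu}/\sqrt2\big|\le\eta/2 .
$$

For a unit vector $u$, let $w_\mu=u_\mu^3$. Then $u\cdot w=v^2$, $|w|^2\le v^3$ and $\sum_\mu|w_\mu|\le v$. By the Cauchy–Schwarz inequality,

$$
u\cdot(z-G)u\ge\frac{(u\cdot w)^2}{w\cdot\mathcal Gw}\ge\frac{v^2}{v/\sqrt2+\eta/2}\ge\sqrt2\,v-\eta .
$$

This is property 2.

**Property 3.** For a fixed unit vector $u$, we have $\mathbb E(\xi_i\cdot u)^6\le15$. Truncation at $R$ thus lowers the fourth moment by at most $15/R^2$, which we make smaller than $\eta/4$.

By Hoeffding's inequality, the empirical average falls $\eta/4$ below its mean with probability at most $e^{-N\eta^2/8R^8}$. For $\lambda\le2$, both sides of property 3 are Lipschitz in $u$, with constants depending only on $R$. It therefore suffices to take a union bound over a net with $e^{C(\eta)p}$ points. This succeeds when $\alpha_0$ is small.

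**Property 4.** Choose a polynomial $\Pi$ with $\int\Pi^2d\rho_{\rm sc}=1$ and $\int x\,\Pi^2d\rho_{\rm sc}\ge2-\eta'$. Put $q_i=\xi_i\cdot\Pi(G)^2\xi_i/p$.

The matrix $G^{(i)}=G-(\xi_i\xi_i^T-1)/\sqrt{Np}$ is independent of $\xi_i$, and $\|G-G^{(i)}\|\le\sqrt\alpha$. On the event (B1), it follows that

$$
q_i=\frac1p\operatorname{tr}\Pi(G)^2+O_\Pi(\sqrt\alpha)+r_i,\qquad r_i=\frac{\xi_i\cdot\Pi(G^{(i)})^2\xi_i-\operatorname{tr}\Pi(G^{(i)})^2}p .
$$

On the event $\|G^{(i)}\|\le K_0+1$, the second moment of $r_i$ is $O_\Pi(1/p)$. Markov's inequality then gives $N^{-1}\sum_ir_i^2\le p^{-1/2}$ with probability tending to one. Hence $N^{-1}\sum_iq_i^2\le1+O(\eta')$.

Now fix the patterns, and let $w=\Pi(G)\gamma/\sqrt p$ with $\gamma$ a standard Gaussian vector. By Eq. (B1) and Chebyshev's inequality,

$$
|w|^2=1+O(\eta'),\qquad w\cdot Gw\ge2-O(\eta')
$$

hold with probability tending to one. The mean of $N^{-1}\sum_i(\xi_i\cdot w)^4$ is $3N^{-1}\sum_iq_i^2\le3+O(\eta')$. By Markov's inequality, this quantity is at most $1+\eta'$ times its mean with probability at least $\eta'/2$.

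For large $p$, some $w$ satisfies all three bounds. The vector $u_*=w/|w|$ then has property 4. ∎

## References

[1] S. Dusuel and J. Vidal, Phys. Rev. Lett. **93**, 237204 (2004).

[2] T. Jörg, F. Krzakala, J. Kurchan, A. C. Maggs, and J. Pujos, EPL **89**, 40004 (2010).

[3] V. Bapst and G. Semerjian, J. Stat. Mech. (2012) P06007.

[4] C. Manai and S. Warzel, *The spectral gap and low-energy spectrum in mean-field quantum spin systems*, arXiv:2302.00465.

[5] H. Nishimori and Y. Nonomura, J. Phys. Soc. Jpn. **65**, 3780 (1996).

[6] D. J. Amit, H. Gutfreund, and H. Sompolinsky, Ann. Phys. (N.Y.) **173**, 30 (1987).

[7] M. Shcherbina and B. Tirozzi, *Quantum Hopfield model*, arXiv:1201.5024.

[8] Y. W. Koh, *Effects of dynamical paths on the energy gap and the corrections to free energy in path integrals of mean-field quantum spin systems*, arXiv:1803.08632.

[9] S. Knysh, Nat. Commun. **7**, 12370 (2016); arXiv:1506.08608.

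[10] R. Xie and A. Kamenev, *Quantum Hopfield model with dilute memories*, arXiv:2405.13240.

[11] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[13] B. Gentz and M. Löwe, Markov Process. Related Fields **5**, 423 (1999); see also M. Talagrand, Probab. Theory Relat. Fields **121**, 237 (2001).

[14] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).

[15] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[16] Z. D. Bai and Y. Q. Yin, Ann. Probab. **16**, 863 (1988).

[17] B. B. Chen and G. M. Pan, Bernoulli **18**, 1405 (2012).

[18] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. (Springer, 2010).
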